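\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\WW}{\widetilde{\mathbf{W}}}
\newcommand{\LL}{\widetilde{\mathbb{L}}}

\begin{document}

\title{Action--angle coordinates for large volume limits over fanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Morimura's theorem that the Weinstein manifold of a fanifold carries a filtered stratified fibration, homotopic to an integrable system and extending the projection of Gammage--Shende. The proof identifies the manifold with the quotient of a cotangent bundle by lattices of varying rank. In particular, the integrable system is a smooth Lagrangian submersion on the whole manifold.
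\end{abstract}

\maketitle

\section{Introduction}
The Strominger--Yau--Zaslow conjecture \cite{SYZ} explains mirror symmetry as a duality of Lagrangian torus fibrations. Where such a fibration is smooth and has a Lagrangian section, action--angle coordinates identify it with $T^*B/\Lambda \to B$ for a bundle of lattices $\Lambda$ \cite{Dui}. At the large volume limit the symplectic manifold is Weinstein, and some fibers are expected to become noncompact.

Gammage--Shende describe such limits by \emph{fanifolds}. These are stratified spaces $\Phi$ which are modeled, normally to each stratum $S$, on a rational fan $\Sigma_S$ in the real span $M_{S,\bR}$ of a lattice $M_S$. Write $\widehat{M}_S = M^\vee_{S,\bR}/M^\vee_S$, let $\bL(\Sigma_S) \subset T^*\widehat{M}_S$ be the FLTZ Lagrangian, and let $S_\circ$ be $S$ with a collar of its frontier removed.

\begin{theorem}[{\cite[Theorem 4.1]{GS}}] \label{thm:GS}
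Attaching the handles $T^*\widehat{M}_S \times T^*S_\circ$ in order of dimension produces a Weinstein manifold $\WW(\Phi)$. The pieces $\bL(\Sigma_S) \times S_\circ$ glue to a conic Lagrangian $\LL(\Phi)$ containing its skeleton, and their projections to $\Sigma_S \times S_\circ$ glue to a map $\pi \colon \LL(\Phi) \to \Phi$.
\end{theorem}

They predicted that $\pi$ comes from a fibration of all of $\WW(\Phi)$ \cite[Remark 4.5]{GS}, and Morimura constructed one. His statement uses the filtration $\Phi_0 \subset \cdots \subset \Phi_n = \Phi$ by neighborhoods of the skeleta, and a filtered $n$-manifold $B \supset \Phi$ glued from the pieces $M_{S,\bR} \times S_\circ$. Here $2n = \dim \WW(\Phi)$.

By a \emph{filtered stratified fibration} we mean a continuous map to $\Phi$ which has the homotopy lifting property for all spaces over each set $S \cap (\Phi_k \setminus \Phi_{k-1})$. An \emph{integrable system} is a smooth surjection to an $n$-manifold such that pulled back functions Poisson commute. A \emph{filtered stratified integrable system} is a continuous map which is required to be such only over each step of the filtration.

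\begin{theorem}[{\cite[Theorem 1.2]{Mor1}}] \label{thm:main}
For every fanifold $\Phi$, the map $\pi$ extends to a filtered stratified fibration $\bar{\pi} \colon \WW(\Phi) \to \Phi$. As a map to $B$, it can be deformed to a filtered stratified integrable system $\tilde{\pi}$, whose fibers are in general noncompact. The deformation is constant if all the fans $\Sigma_S$ are complete.
\end{theorem}

We derive this from the following more precise statement.

\begin{theorem} \label{thm:quotient}
There are discrete subgroups $\Lambda_b \subset T^*_bB$, isomorphic to $M^\vee_S$ for $b \in M_{S,\bR} \times S_\circ$, and a symplectomorphism
\begin{align*}
T^*B/\Lambda \cong \WW(\Phi).
\end{align*}
It carries the conormal bundles of the strata onto $\LL(\Phi)$. The projection $\tilde{\pi} \colon \WW(\Phi) \to B$ is a smooth Lagrangian submersion extending $\pi$.
\end{theorem}

The proof in \cite{Mor1} follows compatible Weinstein hypersurfaces and biconic coordinates through every attachment. It also contracts the cylindrical ends created at each step, and obtains an integrable system one filter at a time. We avoid all of this by sorting the points of $\WW(\Phi)$ according to their limits under the negative Liouville flow. This shows that $\WW(\Phi)$, ends included, is the disjoint union of its completed handles, so that $\tilde{\pi}$ is given by one formula. Its smoothness follows from Lemma \ref{lem:handle}, which says that a completed handle attachment does not depend on the coordinates used to perform it.

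For complete fans nothing more is needed. For the others we retract $B$ onto $\Phi$ by an elementary argument, which allows fans with nonconvex support and includes the verification of the fibration property. From \cite{GS} we use only the construction in Theorem \ref{thm:GS}, recalled in Section \ref{sec:construction}. We use no result of \cite{Mor1}, and we do not discuss its other theorems, on dual stratified spaces.

The formula for $\tilde{\pi}$ on a single handle, and the idea of composing it with retractions onto the fans, are Morimura's. A description of the mirror as a cotangent bundle modulo a sheaf of lattices is proposed in the introduction of \cite{GS}. For mirrors of normal crossing Calabi--Yau surfaces, Hacking--Keating construct non-proper Lagrangian fibrations with nodal fibers \cite{HK}. \'Alvarez-Gavela--Eliashberg--Nadler develop the general viewpoint of a Weinstein manifold as a germ assembled from cotangent bundles \cite{AGEN}. The proof of Lemma \ref{lem:handle} adapts the rescaling argument for uniqueness of tubular neighborhoods, and that of Lemma \ref{lem:retraction} is in the spirit of Thom--Mather control data \cite{Mat}.

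\section{Fanifolds}
Let $\Phi \subset \cM$ be a fanifold \cite[Definition 2.4]{GS} with finitely many strata, all contractible, and let $n = \dim \cM$. Cones are relatively open. We write $\langle \sigma \rangle$ for the span of a cone and $|\Sigma|$ for the support of a fan. Each cone $\sigma \in \Sigma_S$ comes with a stratum $S_\sigma$ and a linear surjection
\begin{align*}
q_\sigma \colon M_{S,\bR} \to M_{S_\sigma,\bR},
\end{align*}
which identifies the lattice and the fan of $S_\sigma$ with the quotients of those of $S$ by $\langle \sigma \rangle$. If $\sigma$ is a face of $\tau$, then $q_\tau = q_{\tau/\sigma} \circ q_\sigma$.

Near each stratum $S$ there is a \emph{normal coordinate}, a submersion $x_S$ to $M_{S,\bR}$ with $x_S^{-1}(0) = S$, $x_S^{-1}(|\Sigma_S|) = \Phi$ and $x_S^{-1}(\sigma) \subset S_\sigma$. We take these coordinates to be compatible:
\begin{align} \label{eq:compatible}
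x_{S_\sigma} = q_\sigma \circ x_S \quad \text{near } x_S^{-1}(\sigma).
\end{align}

\begin{remark}
The definition in \cite{GS} imposes \eqref{eq:compatible} on normal derivatives along the frontier. The exact form, which is the one used to glue handles, is arranged by induction on $\dim S$. Near the frontier of $S$, the coordinate $x_S$ is prescribed by the lower strata. Interpolate, with a cutoff function, between this prescription and the given coordinate. Strata still map to their cones, since cones are convex. The new normal derivative is the given one times a matrix with no eigenvalue in $(-\infty,0]$, hence is invertible. Indeed, this property of matrices is open and passes to quotients and to convex combinations with the identity.
\end{remark}

We record the handle decomposition of $\Phi$ in terms of a flow. Fix a smooth nonincreasing function $\chi \colon \bR \to [0,1]$ with $\chi = 1$ on $(-\infty,-1]$ and $\chi^{-1}(0) = [0,\infty)$.

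\begin{lemma}[{cf.\ \cite[Remark 2.12]{GS}}] \label{lem:base}
There are an $n$-manifold $B \supset \Phi$, equal to $\cM$ near $\Phi$, and a complete vector field $v$ on $B$, tangent to the strata, with the following properties.
\begin{itemize}
\item[(1)]
Each stratum $S$ is the union of a manifold-with-boundary $S_\circ$, on which $v = 0$, and a collar $\del S_\circ \times (-\infty,0)$, on which $v = \chi(t)\del_t$.
\item[(2)]
Each $S$ has a $v$-invariant open neighborhood $U_S$ with an open embedding
$(x_S,y_S) \colon U_S \to M_{S,\bR} \times S$,
where $y_S|_S = \id$, in which $v = x\del_x + v|_S$. In particular, $U_S$ contains $H_S = M_{S,\bR} \times S_\circ$.
\item[(3)]
$B$ is the disjoint union of the $H_S$. The sets $B_k = \bigsqcup_{\dim S \leq k} H_S$ are open, and $U_S \setminus H_S \subset B_{\dim S - 1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ is compact. We construct compact neighborhoods $N_k \subset \cM$ of the $k$-skeleta, starting from $N_{-1} = \emptyset$. Each carries a vector field $v$ such that $v(x_S) = x_S$ near every stratum $S$, and such that every trajectory off the $k$-skeleton exits transversely through $\del N_k$.

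For a $k$-stratum $S$ put $S_\circ = S \setminus \Int N_{k-1}$. The flow identifies $S \cap N_{k-1}$ with $\del S_\circ \times (-\infty,0]$. Choose a smooth retraction $y_S$ of a neighborhood onto $S$ which sends $\del N_{k-1}$ to $\del S_\circ$ and commutes with the flow in $N_{k-1}$. Then $v = x\del_x + \del_t$ over the collar. Keep $v$ on the image of $N_{k-1}$ under the time $-1$ flow. Add to this image the thin tubes $\{|x_S| \leq \epsilon\}$ over $S_\circ \cup \{t \geq -1\}$, with the field $x\del_x + \chi(t)\del_t$. Rounding the corners gives $N_k$. The conditions $v(x_{S'}) = x_{S'}$ persist by \eqref{eq:compatible}.

Let $B$ be $N_n$ with a cylindrical end attached, and extend the charts by the flow. Every backward trajectory converges to a point of some $S_\circ$, and those which converge to $S_\circ$ fill out $H_S$. This gives (3). A noncompact $\Phi$ is a product at infinity, and we make all choices products there.
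\end{proof}

The filtration of $\Phi$ is $\Phi_k = \Phi \cap B_k$, so that
\begin{align} \label{eq:filters}
\Phi_k \setminus \Phi_{k-1} = \bigsqcup_{\dim S = k} |\Sigma_S| \times S_\circ.
\end{align}

We need one observation on the flow $v^\ell$. Suppose that points $b_i \notin H_S$ converge to $(x,\gamma) \in H_S$. Then $\gamma \in \del S_\circ$, and the times $\ell_i$ at which their backward trajectories cross $\{t = -1\}$ satisfy
\begin{align} \label{eq:approach}
\ell_i \to \infty, \qquad v^{-\ell_i}(b_i) \to (0,\gamma,-1) \in S \setminus S_\circ.
\end{align}
Hence the union of $H_S$ with any invariant open neighborhood of $S \setminus S_\circ$ is open. We shrink $U_S$ to such a set whenever convenient.

\section{Weinstein handle attachments}
\subsection{Completed handles}
A vector field $u$ on a manifold defines the Liouville form
\begin{align*}
\lambda_u = p\,dq - d\langle p,u \rangle
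\end{align*}
on its cotangent bundle. The Liouville flow is the cotangent lift of the flow of $u$, composed with fiberwise scaling.

Let $(W,\lambda)$ be a Liouville manifold, $Q$ a manifold-with-boundary, and $\del Q \hookrightarrow \del_\infty W$ a Legendrian embedding. Put $Q^+ = Q \cup (\del Q \times (-\infty,0))$, and let $u$ be $\chi(t)\del_t$ on the collar and zero on $Q$.

The handle $T^*Q$ is attached as follows \cite[Definition 4.11]{GS}, \cite[Section 3.1]{Eli}. Choose a Liouville domain $[W]$ and a standard neighborhood of the Legendrian. The latter identifies an open subset of $[W]$ with a neighborhood of the zero section in $T^*(\del Q \times (-\infty,0])$, carrying the form $\lambda_{\del_t}$. In $\{t \geq -1\}$, modify the form so that its flow passes from translation to cotangent scaling. We always use the interpolation which equals $\lambda_u$ near the zero section, and count any part of the collar with pure scaling as part of $Q$. Glue on a disk bundle of $T^*Q$, round the corners, and complete. The result $W'$ has skeleton $\Core(W) \cup Q^+$.

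\begin{lemma} \label{lem:handle}
As a set, $W'$ is the disjoint union of $T^*Q$ and an open copy of $W$. Let $O$ be an open neighborhood of the zero section in $T^*(Q^+ \setminus Q)$, invariant under the Liouville flow. Let $j \colon O \to W$ be any smooth map with $j^*\lambda = \lambda_u$ which, for each $\gamma \in \del Q$, sends $\{\gamma\} \times (-\infty,0)$ to the Liouville trajectory given by $\gamma$. Then $O \sqcup T^*Q$ is open in $T^*Q^+$, and
\begin{align*}
j \sqcup \id \colon O \sqcup T^*Q \to W'
\end{align*}
is smooth and preserves the Liouville forms.
\end{lemma}
\begin{proof}
An open embedding which preserves Liouville forms and is defined on a backward invariant set extends by the flow to the saturation of that set. Apply this to the image $V$ of $\Int [W]$ under the time $-1$ flow, and to a small backward invariant neighborhood of the zero section of $T^*Q^+$. We obtain open embeddings into $W'$ of $W$ and of a set of the form $O_0 \sqcup T^*Q$. Their images are invariant and cover the skeleton, so they cover $W'$. Points of $O_0$ flow backward into $V$, and points of $T^*Q$ do not. Thus $W' = W \sqcup T^*Q$, and the lemma holds for one embedding $j_0 \colon O_0 \to W$.

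For a general $j$, the map $g = j_0^{-1} \circ j$ is defined on an invariant neighborhood of the zero section and preserves $\lambda_u$. We must show that it extends smoothly by the identity on $T^*Q$. Let $\varphi^\ell$ be the flow of $\chi(t)\del_t$ on $\bR$. On the zero section, $g(\gamma,t) = (\gamma,\varphi^{f(\gamma)}(t))$ for some function $f$. This extends by the identity to a diffeomorphism of $Q^+$ preserving $u$. Composing with the inverse of its cotangent lift, we may assume that $g$ fixes the zero section.

Let $s$ be a coordinate on the collar with $u = \del_s$, and put $c = e^{-s}$. Let $\zeta = (p_\gamma,p_s)$ be the momenta conjugate to $(\gamma,s)$, so that $p_s = \chi(t)p_t$. The Liouville flow is $(\gamma,s,\zeta) \mapsto (\gamma,s+\ell,e^\ell\zeta)$, and hence $(\gamma,s,\zeta)$ lies on the trajectory of $(\gamma,0,c\zeta)$. Near a point of $T^*Q$ over $\del Q$, the momentum $\zeta$ is bounded and $c$ is small. This shows that $O \sqcup T^*Q$ is open.

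On $\{s = 0\}$ write $g - \id = (A(\gamma,\zeta),D(\gamma,\zeta))$ in base and fiber components. Since $g$ is symplectic and fixes the zero section, $A = O(|\zeta|)$ and $D = O(|\zeta|^2)$. Since $g$ commutes with the flow, for all $s$ we have
\begin{align*}
g - \id = \bigl(A(\gamma,c\zeta),\ c^{-1}D(\gamma,c\zeta)\bigr) = c\,G(\gamma,\zeta,c)
\end{align*}
with $G$ smooth. Using $\chi(\varphi^\ell(t)) = \chi(t)(\varphi^\ell)'(t)$, we find that in the coordinates $(\gamma,p_\gamma,t,p_t)$ the map $g$ is
\begin{align} \label{eq:flat}
\left( \gamma + cG_\gamma,\ \ p_\gamma + cG_{p_\gamma},\ \ \varphi^{cG_s}(t),\ \ \frac{p_t + (c/\chi)G_{p_s}}{(\varphi^{cG_s})'(t)} \right).
\end{align}
As $t \to 0$ we have $\frac{d}{ds}\log\chi = \chi'(t) \to 0$, so $c/\chi^N \to 0$ for every $N$. Every $t$-derivative of $c$ is $c/\chi^N$ times a smooth function, for some $N$. Therefore $c$ and $c/\chi = -dc/dt$ extend by zero to smooth functions of $t \in \bR$. Then \eqref{eq:flat} is smooth across $t = 0$ and is the identity for $t \geq 0$.
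\end{proof}

\subsection{The construction of Gammage--Shende} \label{sec:construction}
The dual of $q_\sigma$ identifies $\widehat{M}_{S_\sigma}$ with the subtorus $\sigma^\perp \subset \widehat{M}_S$ annihilated by $\sigma$. The FLTZ Lagrangian is
\begin{align*}
\bL(\Sigma_S) = \bigcup_{\sigma \in \Sigma_S} \sigma^\perp \times \sigma \subset \widehat{M}_S \times M_{S,\bR} = T^*\widehat{M}_S.
\end{align*}
One obtains $\WW(\Phi_k)$ from $\WW(\Phi_{k-1})$, starting with the empty set, by attaching the handle with
\begin{align*}
Q = \widehat{M}_S \times S_\circ, \qquad Q^+ = \widehat{M}_S \times S
\end{align*}
for each $k$-stratum $S$. The Lagrangian is continued through the handle as $\bL(\Sigma_S) \times S_\circ$, and $\pi$ as the projection to $|\Sigma_S| \times S_\circ$. Both are extended along the flows. By the first assertion of Lemma \ref{lem:handle}, as sets we have
\begin{align} \label{eq:pieces}
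\WW(\Phi) = \bigsqcup_S T^*\widehat{M}_S \times T^*S_\circ, \qquad
\LL(\Phi) = \bigsqcup_S \bL(\Sigma_S) \times S_\circ,
\end{align}
and $\pi$ is this projection on each piece. The Legendrian along which the handle of $S$ is attached is the ideal boundary of
\begin{align} \label{eq:attaching}
\widehat{M}_S \times (S \setminus S_\circ) \cong \pi^{-1}(S \setminus S_\circ).
\end{align}
Over $\sigma \times T_\circ$, for a lower stratum $T$ with $T_\sigma = S$, this identification is given by $\widehat{M}_S = \sigma^\perp \subset \widehat{M}_T$. The standard neighborhoods chosen in the construction will play no role.

\begin{remark}
As we round corners, $\WW(\Phi)$ has no boundary when $\Phi$ is compact; compare \cite[Section 3.2]{Mor2}. Otherwise it is a Liouville sector, and we work with its interior, which is the part lying over $\Phi$. Making its ends convex changes the Liouville form by an exact form, and so does not affect the theorems. One may also omit the handles which do not change the fanifold, as is done in \cite{Mor1}. For instance, a fan needs only the handle of its origin. The omitted strata then have $H_S = \emptyset$, and the corresponding steps of Lemma \ref{lem:base} and of the inductions over handles below are skipped. No later argument uses compactness of $S_\circ$.
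\end{remark}

\section{Proof of Theorem \ref{thm:quotient}}
In the chart $(x_S,y_S)$, write a covector as $-\langle \theta,dx \rangle + p$ with $\theta \in M^\vee_{S,\bR}$ and $p \in T^*_yS$. Reduction of $\theta$ modulo $M^\vee_S$ defines a local diffeomorphism
\begin{align*}
e_S \colon T^*U_S \to T^*\widehat{M}_S \times T^*S, \qquad (x,y,\theta,p) \mapsto ([\theta],x,y,p).
\end{align*}
It is the quotient by the translations by $d\langle m,x_S \rangle$ for $m \in M^\vee_S$, followed by an open embedding. Since $v = x\del_x + v|_S$, we have
\begin{align*}
\lambda_v = -\langle \theta,dx \rangle + p\,dy + d\langle \theta,x \rangle - d\langle p,v|_S \rangle
= \langle x,d\theta \rangle + p\,dy - d\langle p,v|_S \rangle = e_S^*\lambda_u.
\end{align*}

\begin{definition}
For $b \in H_S$ let $\Lambda_b = \{ d_b\langle m,x_S \rangle \mid m \in M^\vee_S \}$. Using \eqref{eq:pieces}, let
\begin{align*}
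e \colon T^*B \to \WW(\Phi)
\end{align*}
be the map which equals $e_S$ over each $H_S$.
\end{definition}

By definition $e$ is surjective and its fibers are the cosets of $\Lambda$. Along $\sigma \times S_\circ$, the conormal bundle of $S_\sigma$ is $\{\theta|_\sigma = 0,\ p = 0\}$. So $e$ maps the union of the conormal bundles onto $\LL(\Phi)$, and $\pi \circ e$ is the bundle projection there.

\begin{lemma} \label{lem:smooth}
The map $e$ is smooth, and $e^*\lambda = \lambda_v$.
\end{lemma}
\begin{proof}
We prove this over $B_k$ by induction on $k$, together with the claim that $e$ factors through $e_S$ over $U_S$ for $\dim S \leq k$, after shrinking $U_S$.

Let $S$ be a $k$-stratum. A point of $S \setminus S_\circ$ lies in $H_T$ for some lower stratum $T$. Near it, $e$ factors through $e_T$ and $x_S = q_\sigma \circ x_T$. So $e$ is unchanged there by the translations by
\begin{align*}
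d\langle m,x_S \rangle = d\langle q_\sigma^*m,x_T \rangle, \qquad m \in M^\vee_S.
\end{align*}
These translations and $e$ commute with the Liouville flows. After shrinking $U_S$, we therefore have $e = j \circ e_S$ over $U_S \setminus H_S$, for a smooth map $j$ to $\WW(\Phi_{k-1})$ with $j^*\lambda = \lambda_u$. The same identity for $m \in M^\vee_{S,\bR}$ shows that $j$ restricts to \eqref{eq:attaching} on the zero section. By Lemma \ref{lem:handle}, the map $e = (j \sqcup \id) \circ e_S$ is smooth over $U_S$ and preserves the Liouville forms.
\end{proof}

Thus $e$ is a local symplectomorphism, and it identifies $T^*B/\Lambda$ with $\WW(\Phi)$. The bundle projection descends to a smooth surjective submersion $\tilde{\pi} \colon \WW(\Phi) \to B$ extending $\pi$. Its fiber over $(x,y) \in H_S$ is the Lagrangian $\widehat{M}_S \times T^*_yS$. This proves Theorem \ref{thm:quotient}. \qed

\begin{example}
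Let $\Phi = B$ be a circle with one vertex $P$ and one edge $I$, so that $\WW(\Phi)$ is a punctured torus. The fibers of $\tilde{\pi}$ are circles over the open arc $H_P$ and lines over the closed arc $I_\circ$. The generator $dx_P$ of $\Lambda$ tends to infinity at the ends of $H_P$. This is how the rank of $\Lambda$ can drop while the quotient remains a manifold.
\end{example}

\section{Proof of Theorem \ref{thm:main}}
Functions pulled back by $\tilde{\pi}$ Poisson commute, because they do so on $T^*B$. Hence $\tilde{\pi}$ is an integrable system on all of $\WW(\Phi)$, and in particular over each filter. Over $H_S$ it is a fiber bundle. If all the fans are complete, then $B = \Phi$, and the theorem holds with $\bar{\pi} = \tilde{\pi}$. For the general case it remains to retract $B$ onto $\Phi$.

\subsection{Retractions onto fans}
Call a map \emph{homogeneous} if it commutes with positive dilations.

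\begin{lemma} \label{lem:retraction}
There are continuous homogeneous retractions $r_S \colon M_{S,\bR} \to |\Sigma_S|$ such that, for every cone $\sigma \in \Sigma_S$,
\begin{itemize}
\item[(1)] $q_\sigma \circ r_S = r_{S_\sigma} \circ q_\sigma$ near $\sigma$;
\item[(2)] $r_S^{-1}(\sigma) \to \sigma$ is a fiber bundle.
\end{itemize}
\end{lemma}
\begin{proof}
We also construct continuous homogeneous functions $\delta_S \geq 0$ with zero set $|\Sigma_S|$, and require the following for every $\sigma$.
\begin{itemize}
\item[(a)]
Near $\sigma$, (1) holds, $\delta_S = \delta_{S_\sigma} \circ q_\sigma$, and $r_S$ has continuous partial derivatives in the directions of $\langle \sigma \rangle$.
\item[(b)]
$R_S = (r_S,\delta_S)$ is a fiber bundle, possibly empty, over $\sigma \times (0,\infty)$.
\end{itemize}
The map $R_S$ is homogeneous and vanishes only at the origin, so it is proper. The bundle in (b) is then trivial with compact fiber $F$, and $r_S^{-1}(\sigma)$ is the product of $\sigma$ with the open cone on $F$. Thus (b) implies (2).

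We argue by induction on the rank of $M_S$. Write $E = M_{S,\bR}$ and $\Sigma = \Sigma_S$, and fix a Euclidean norm on $E$. If $\Sigma = \{0\}$, take $R_S(x) = (0,|x|)$. Otherwise, for each nonzero cone $\sigma$, let $R_\sigma = (r_\sigma,\delta_\sigma)$ be the map already constructed for $S_\sigma$, and choose a linear section $\iota_\sigma$ of $q_\sigma$. Choose a smooth dilation invariant partition of unity $\{\beta_\sigma\}_{\sigma \neq 0}$ on $E \setminus 0$ such that $\beta_\sigma$ vanishes near every nonzero cone not having $\sigma$ as a face. On $E \setminus 0$ put
\begin{align*}
\rho(x) = x + \sum_\sigma \beta_\sigma(x)\,\iota_\sigma\bigl(r_\sigma(q_\sigma x) - q_\sigma x\bigr), \qquad
\delta(x) = \sum_\sigma \beta_\sigma(x)\,\delta_\sigma(q_\sigma x).
\end{align*}
Near a nonzero cone $\tau$ only its faces $\sigma$ contribute. Applying (a) to each $R_\sigma$ near $\tau/\sigma$, we see that $(\rho,\delta)$ satisfies (a) near $\tau$ and equals $(\id,0)$ on $\tau$.

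Split $E = \langle \tau \rangle \times M_{S_\tau,\bR}$. Near a point $y_0 \in \tau$, the cones of $\Sigma$ are the products of $\langle \tau \rangle$ with the cones of $\Sigma/\tau$, and
\begin{align*}
(\rho,\delta)(y,z) = \bigl(\rho_1(y,z),R_\tau(z)\bigr), \qquad \rho_1(y,0) = y.
\end{align*}
By the inverse function theorem with the continuous parameter $z$, the map $(y,z) \mapsto (\rho_1(y,z),z)$ is a local homeomorphism at $y_0$. In this chart on the source, $(\rho,\delta)$ is $\id \times R_\tau$.

Hence $|\Sigma| \setminus 0$ has a closed conic neighborhood $N$ in $E \setminus 0$ on which $\rho$ takes values in $|\Sigma| \setminus 0$ and $\delta$ vanishes only on $|\Sigma|$. Both $\id \times R_\tau$ and
\begin{align*}
(\rho,\delta) \colon N \to (|\Sigma| \setminus 0) \times [0,\infty)
\end{align*}
are proper, and for both the only preimage of $(y_0,0)$ is $y_0$. So the chart identifies them over a neighborhood of $(y_0,0)$. Now use (b) for $R_\tau$, homogeneity, and compactness of the unit sphere. We obtain $\epsilon > 0$ such that $\delta > \epsilon|\rho|$ on the frontier of $N$ in $E \setminus 0$, and $(\rho,\delta)|_N$ is a fiber bundle over
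\begin{align*}
C_\sigma = \{ (y,w) \in \sigma \times (0,\infty) \mid w < \epsilon|y| \}
\end{align*}
for every nonzero $\sigma$.

Let $h(a) = \max(0,\min(1,2-2a/\epsilon))$. Define $r_S = h(\delta/|\rho|)\rho$ on $N$ and $r_S = 0$ elsewhere. Let $\delta_S$ be a continuous homogeneous extension of $\delta|_N$ which is positive outside $N \cup 0$. Then $R_S = (\rho,\delta)$ near $|\Sigma| \setminus 0$, which gives (a). For $\sigma \neq 0$, (b) holds because
\begin{align*}
C_\sigma \to \sigma \times (0,\infty), \qquad (y,w) \mapsto \bigl(h(w/|y|)\,y,\ w\bigr)
\end{align*}
is a homeomorphism. For $\sigma = 0$, it holds by homogeneity.
\end{proof}

\subsection{The stratified fibration}
For $a \in [0,1]$ put $r^a_S = (1-a)\id + a\,r_S$. These maps are homogeneous, fix $|\Sigma_S|$, and satisfy Lemma \ref{lem:retraction}(1). Define $r^a \colon B \to B$ to be $r^a_S \times \id$ on each $H_S$. It fixes $\Phi$ and commutes with the flow of $v$.

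\begin{lemma} \label{lem:continuous}
The map $(a,b) \mapsto r^a(b)$ is continuous.
\end{lemma}
\begin{proof}
We prove this on $[0,1] \times B_k$ by induction on $k$, together with the claim that, for $\dim S \leq k$ and all $a$,
\begin{align} \label{eq:normal}
x_S \circ r^a = r^a_S \circ x_S \quad \text{on an invariant neighborhood of } S.
\end{align}
Let $S$ be a $k$-stratum. A point of $S \setminus S_\circ$ lies in $\sigma \times T_\circ$ for a lower stratum $T$ with $T_\sigma = S$. It is fixed by all $r^a$, which are jointly continuous there. Hence near it
\begin{align*}
x_S \circ r^a = q_\sigma \circ x_T \circ r^a = q_\sigma \circ r^a_T \circ x_T = r^a_S \circ q_\sigma \circ x_T = r^a_S \circ x_S.
\end{align*}
This identity is preserved by the flow and holds on $H_S$ by definition, so \eqref{eq:normal} follows.

It remains to consider $a_i \to a$ and $b_i \to (x,\gamma) \in H_S$ with $b_i \notin H_S$. By \eqref{eq:normal}, the $x_S$-coordinate of $r^{a_i}(b_i)$ tends to $r^a_S(x)$. By \eqref{eq:approach} and continuity on $B_{k-1}$, the points $r^{a_i}(v^{-\ell_i}b_i)$ tend to $(0,\gamma,-1)$. Flowing forward for the times $\ell_i \to \infty$, we conclude that the $y_S$-coordinate of $r^{a_i}(b_i)$ tends to $\gamma$.
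\end{proof}

Put $\bar{\pi} = r^1 \circ \tilde{\pi} \colon \WW(\Phi) \to \Phi$. The maps $r^a \circ \tilde{\pi}$ form a homotopy from $\tilde{\pi}$ to $\bar{\pi}$, and all of them restrict to $\pi$ on $\LL(\Phi)$. The homotopy is constant if all the fans are complete. By \eqref{eq:filters}, the intersection of a stratum with $\Phi_k \setminus \Phi_{k-1}$ is a disjoint union of open and closed subsets of the form $\sigma \times S_\circ$. Over such a subset $\bar{\pi}$ is the map
\begin{align*}
\widehat{M}_S \times r_S^{-1}(\sigma) \times T^*S_\circ \to \sigma \times S_\circ,
\end{align*}
which is a fiber bundle by Lemma \ref{lem:retraction}(2). A fiber bundle over a paracompact Hausdorff base has the homotopy lifting property for all spaces \cite[Section 2.7]{Spa}. This proves Theorem \ref{thm:main}. \qed

\end{document}
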